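\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Critical Radius of Sequential Local Algorithms\\ on the Random $k$-XORSAT Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequential local algorithm visits the variables of an instance in random order and fixes each one after inspecting its neighborhood of radius $R$. Yung proved that such an algorithm fails on random $k$-XORSAT above the clustering threshold $r_{core}(k)$, provided that $R$ is constant and that enough of its steps are unbiased guesses.

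We remove the hypothesis on the steps, and we let $R$ grow until a neighborhood holds of order $n/\ln n$ variables. For every $k\ge3$ and every density $r>r_{core}(k)$, every local rule fails with high probability if $R\le 2\log_\lambda(n/\ln n)-O(1)$, where $\lambda=k(k-1)r$. This holds even for algorithms with memory, which see the original neighborhood and leave arbitrary notes at the variables they visit. For that class we prove a matching upper bound throughout the clustered satisfiable phase. We also show that its critical radius for $r<r_{core}(k)$ is $4\log_{k-1}\ln n+O(1)$. The required radius therefore jumps from order $\ln\ln n$ to order $\ln n$ exactly at the clustering threshold.

The main proof does not need the output to be stable. It follows the assignment that the rule would produce if all remaining variables were fixed at once, and shows that this assignment cannot approach the solution that is eventually output.
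\end{abstract}

\section{Introduction}

\subsection{Background}

A random $k$-XORSAT instance $\bPhi\sim\bPhi_k(n,m)$ is a linear system $Ax=b$ over $\mathbb F_2$ with $n$ variables and $m=rn$ clauses. The rows of $A$ are independent uniform vectors with exactly $k$ ones, and $b$ is uniform and independent of $A$. We keep $k\ge3$ and the density $r>0$ fixed. An event holds \textbf{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

The \textbf{factor graph} joins each clause to its variables. For an even number $R=2\ell$, the \textbf{neighborhood} $B_\Phi(v,R)$ is the sub-instance formed by the nodes within distance $R$ of the variable $v$. A typical neighborhood grows by the factor
\[
\lambda=k(k-1)r
\]
when $\ell$ increases by one.

Sequential local algorithms were introduced by Gamarnik and Sudan \cite{GS}. Given a local rule $\tau$, the \emph{$\tau$-decimation algorithm} repeatedly picks a random unassigned variable, applies $\tau$ to its neighborhood to get a probability, assigns $1$ with that probability, and simplifies the instance.

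Yung \cite{Yung} studied these algorithms between the clustering threshold $r_{core}(k)$ and the satisfiability threshold $r_{sat}(k)$. The main theorem of \cite{Yung} says that the algorithm fails w.h.p.\ if $R$ is constant and the algorithm is \emph{strictly $2\mu(k,r)$-free}. This means that $\tau$ returns exactly $1/2$ in a fraction of the steps that exceeds twice the fraction $\mu(k,r)$ of variables outside the 2-core. The condition is verified there for the unit clause rule when $k\ge9$, and for rules that are exact on trees when $k\ge13$.

Some restriction on $R$ is necessary, since a rule that sees the whole instance can run Gaussian elimination. We ask how large $R$ must be when nothing is assumed about the rule.

\subsection{Main contribution}

Our lower bounds hold for \emph{sequential local algorithms with memory} (Definition \ref{def:memory}). Such an algorithm sees the neighborhood in the original instance, together with notes of any length left there in earlier steps. Every $\tau$-decimation algorithm is of this kind. Throughout, $\ell=\ell(n)\ge1$ is an integer, the rule may depend on $n$, and constants depend only on $k$ and $r$.

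\begin{theorem}\label{thm:main}
For any $k\ge3$ and $r>r_{core}(k)$ there is $c>0$ such that the following holds whenever $\lambda^\ell\le cn/\ln n$. For every sequential local algorithm with memory of radius $2\ell$, w.h.p.\ the output on $\bPhi\sim\bPhi_k(n,rn)$ violates more than
\[
\frac{cn}{\ell\lambda^\ell}
\]
clauses. In particular, w.h.p.\ the output is not a solution.
\end{theorem}

Theorem \ref{thm:main} contains the three main theorems of \cite{Yung}, with no freeness condition and for all $k\ge3$. For constant radius it gives a linear number of violated clauses. The next theorem shows that its range of radii is best possible.

\begin{theorem}\label{thm:upper}
Let $k\ge3$ and $r_{core}(k)<r<r_{sat}(k)$.
\begin{enumerate}
\item[(a)] If $\lambda^\ell\ln n/n\to\infty$, then some sequential local algorithm with memory of radius $2\ell$ finds a solution w.h.p.
\item[(b)] There is $C$ such that, for $\ell\ge C\ln n$, some $\tau$-decimation algorithm of radius $2\ell$ finds a solution w.h.p.
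\end{enumerate}
\end{theorem}

Below the clustering threshold a much smaller radius is enough, although a constant radius never is.

\begin{theorem}\label{thm:low}
For any $k\ge3$ and $r>0$ there is $C$ such that the following holds.
\begin{enumerate}
\item[(a)] If $\ell\le2\log_{k-1}\ln n-C$, then every sequential local algorithm with memory of radius $2\ell$ fails w.h.p.
\item[(b)] If $r<r_{core}(k)$ and $\ell\ge2\log_{k-1}\ln n+C$, then some such algorithm finds a solution w.h.p.
\end{enumerate}
\end{theorem}

Together, the theorems locate the critical radius of algorithms with memory at
\[
R^*=\begin{cases}
4\log_{k-1}\ln n&\text{for }0<r<r_{core}(k),\\
2\log_\lambda(n/\ln n)&\text{for }r_{core}(k)<r<r_{sat}(k).
\end{cases}
\]
The best success probability tends to $0$ if $R-R^*\to-\infty$, and to $1$ if $R-R^*\to+\infty$.

For the narrower class of $\tau$-decimation algorithms, the theorems show that the required radius in the clustered phase is $\Theta(\ln n)$. We do not determine the leading constant for that class, or its critical radius below $r_{core}(k)$. Our results concern locality, and the algorithms in Theorem \ref{thm:upper} do not run in linear time.

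\subsection{Phase transition of random $k$-XORSAT}

The instance is satisfiable w.h.p.\ for $r<r_{sat}(k)$, where $r_{sat}(k)<1$ \cite{DM,PS}. Its \textbf{core} is what remains after repeatedly deleting a variable of degree at most one, along with its clause. The core becomes non-empty at the density
\[
r_{core}(k)=\frac1k\min_{u>0}\frac{u}{(1-e^{-u})^{k-1}},
\]
see \cite{Molloy}. Above this density, w.h.p.\ any two solutions differ on either $o(n)$ or $\Omega(n)$ core variables \cite{AM,IKKM}. This is the overlap gap property of the core.

The product $kr_{core}(k)$ increases with $k$, and $r_{core}(3)>0.818$. Hence $\lambda>4.9$ whenever $r>r_{core}(k)$.

\subsection{Sequential local algorithms}

Let $v_1,\dots,v_n$ be a uniformly random ordering of the variables, independent of $\bPhi$. Let $\Phi_t$ be the instance obtained by substituting the values of $v_1,\dots,v_t$ and dropping empty clauses. In step $t$, the \textbf{$\tau$-decimation algorithm} sets $\sigma(v_t)=1$ with probability $\tau(B_{\Phi_{t-1}}(v_t,R))$.

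\begin{definition}\label{def:memory}
A \textbf{sequential local algorithm with memory} of radius $R$ consists of a random seed $\xi$, independent of the instance and the ordering, and an arbitrary deterministic rule. In step $t$ the rule receives
\begin{enumerate}
\item the seed $\xi$, the time $t$ and the variable $v_t$;
\item the neighborhood $B_\Phi(v_t,R)$ in the original instance, with its right-hand sides and the indices of its variables and clauses;
\item the values and notes of the previously visited variables in this neighborhood.
\end{enumerate}
It returns the value $\sigma(v_t)$ and a note of any length, which is stored at $v_t$.
\end{definition}

These data determine $B_{\Phi_{t-1}}(v_t,R)$, and the seed can supply all coin tosses. So the definition includes every $\tau$-decimation algorithm. It is a random-order version of the SLOCAL model of Ghaffari, Kuhn and Maus \cite{GKM}, with a clock and shared randomness added. As in \cite{GS,Yung}, the rule is not told the order of the future steps.

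\subsection{Technique}

The proofs in \cite{GS,Yung} bound the set of variables that one decision can influence, and deduce that the output is stable under resampling. At logarithmic radius one decision can influence almost the entire giant component, so we need a different argument.

At any time, consider the assignment obtained by applying the rule to all unassigned variables simultaneously. We call it a \emph{forecast}. One step changes the forecast only within one neighborhood, however unstable the final output may be. The initial forecast is far from every core solution, and the final forecast is the output.

A successful run must therefore pass through a time at which its eventual output lies at a small but linear distance from the forecast. The overlap gap property leaves only polynomially many candidates at that distance. Each candidate disagrees with the forecast on a linear number of unassigned variables, and it is ruled out when one of them is selected. It takes of order $n/\lambda^\ell$ steps to repair these disagreements, so a candidate survives with probability $\exp(-\Omega(n/\lambda^\ell))$. This beats the union bound when $\lambda^\ell\le cn/\ln n$.

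For the matching algorithm, the variables pass on everything they know. We show that some early variable hears from all its predecessors in the giant component, and is heard by all its successors there. This variable chooses the solution.

\subsection{Related works}

Chatterjee, Coja-Oghlan, Kang, Krieg, Rolvien and Sorkin \cite{CCKKRS} sharpened \cite{Yung} for one rule. They proved that Belief Propagation Guided Decimation, with no bound on the number of iterations, succeeds with positive probability for $kr<(\frac{k-1}{k-2})^{k-2}$ and fails w.h.p.\ above that value. Their analysis rests on the equivalence of this rule with unit clause propagation. Our lower bounds instead restrict the radius and allow every rule.

Lemma \ref{lem:weights} is a weighted form of the separation theorem of \cite{AM,IKKM}, and the idea of measuring the algorithm's progress on the core alone is taken from \cite{Yung}. For the binary perceptron, the isolation of solutions has been used against stable algorithms by Gong, Huang, Li and Sellke \cite{GHLS}, and against online algorithms by Li and Schoenbach \cite{LS}. The latter compare an algorithm with a version whose last steps run in parallel, which is related to our forecasts.

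The variable that chooses the solution in Theorem \ref{thm:upper}(a) is an analogue of a \emph{post} in a random graph order \cite{ABBJ,BB}. Theorem \ref{thm:low}(b) is a short consequence of the analysis of parallel peeling by Jiang, Mitzenmacher and Thaler \cite{JMT}.

\section{Overlap gap property and neighborhood sizes}

Write $A_cx=b_c$ for the core and $V_c$ for its set of variables. Let $d_c$ be the Hamming distance restricted to $V_c$, and let $|z|$ be the Hamming weight of $z$. We use the following standard description of the core \cite{Molloy,MM,AM}.

\begin{fact}\label{fact:core}
Let $r>r_{core}(k)$, and let $\zeta$ be the largest solution of $\zeta=kr(1-e^{-\zeta})^{k-1}$. W.h.p.\ the core has $(\zeta(1-e^{-\zeta})/k+o(1))n$ clauses and $(e^{-\zeta}\zeta^2/2+o(1))n$ variables of degree two. Given its nodes and their degrees, its factor graph is a uniformly random simple bipartite graph.
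\end{fact}

The first lemma says that a small change on the core rarely affects only a few clauses. We use the convention $0^0=1$, so the case $p=0$ counts light vectors in the kernel of $A_c$.

\begin{lemma}\label{lem:weights}
Let $r>r_{core}(k)$. There are $\epsilon\in(0,1)$ and $C_0$ such that, for every $p=p(n)\in[0,1]$, w.h.p.
\[
Z(p):=\sum_{z\in\mathbb F_2^{V_c},\ |z|\le\epsilon n}p^{|A_cz|}\le n\exp(C_0p^2n).
\]
\end{lemma}

For variables $u$ and $v$, let $\dist(u,v)$ be half their distance in the factor graph. Let $N_j(S)$ be the set of variables $u$ with $\dist(u,S)\le j$. Thus $N_\ell(v)$ is the set of variables of $B_\Phi(v,2\ell)$.

\begin{lemma}\label{lem:balls}
Let $\lambda>1$. There is $K\ge1$ such that, for every fixed set $S$ of variables and every $j\ge0$,
\[
\E\exp\left(\frac{2|N_j(S)|}{K\lambda^j}\right)\le2e^{|S|}.
\]
In particular, $\Pr[|N_j(S)|>K|S|\lambda^j]\le2e^{-|S|}$ and $\E|N_j(v)|^2=O(\lambda^{2j})$.
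\end{lemma}

Both lemmas are proved in Appendix \ref{app:structure}.

\section{Preparation of the forecast method}

In this section $r>r_{core}(k)$, and an algorithm with memory of radius $2\ell$ is fixed.

\subsection{Sequence of forecasts}

By Fact \ref{fact:core} there is $\beta>0$ such that w.h.p.\ the core has at least $4k\beta m$ clauses. Put
\[
\delta=\frac\epsilon6,\qquad L=\left\lfloor\frac{\gamma n}{\lambda^\ell}\right\rfloor,
\]
where $\gamma>0$ is a constant with $K\gamma\le\delta$ and $C_0\gamma/(2kr)^2\le\beta/10$. We assume in this section that $L\ge2\ln n$. By Lemma \ref{lem:balls}, every fixed set $S$ of at most $L$ variables satisfies
\begin{equation}\label{eq:small}
\Pr[|N_\ell(S)|>\delta n]\le2e^{-L}.
\end{equation}

Let $I=\lfloor n/L\rfloor$. For $0\le i<I$, \textbf{block} $i$ consists of the steps $iL+1,\dots,(i+1)L$, and $W_i$ is the set of variables selected in these steps.

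\begin{definition}
For $0\le i\le I$ and $s\in[n]$, the \textbf{forecast} $y_{i,s}$ is the following assignment. A variable visited in the first $iL$ steps has its assigned value. Any other variable $v$ has the value that the rule returns at $v$ when it is given the time $s$, and the values and notes present after $iL$ steps.
\end{definition}

The rule is extended arbitrarily to inputs that cannot occur in a run. The index $s$ is needed because the rule may read the clock. By locality,
\begin{equation}\label{eq:slow}
y_{i,s}\text{ and }y_{i+1,s}\text{ agree outside }N_\ell(W_i).
\end{equation}

Fix an integer $j\ge0$. Let $\mathcal S_j$ be the set of $x\in\mathbb F_2^{V_c}$ that violate at most $j$ core clauses, and put $H=\sum_{a\le j}\binom ma$. We say that $x$ is \textbf{far at stage $i$} if $d_c(x,y_{i,s})>2\delta n$ for all $s\in[n]$.

\subsection{The initial forecasts}

\begin{lemma}\label{lem:start}
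With probability at least $1-n^3He^{-\beta L/2}-o(1)$, every $x\in\mathcal S_j$ is far at stage $0$.
\end{lemma}

\begin{proof}
Let $T_0$ contain each clause independently with probability $p=L/(2km)$. Let $S$ be the set of variables in these clauses, and let $T$ be the set of core clauses in $T_0$. W.h.p.\ the following three statements hold.
\begin{enumerate}
\item $|S|\le L$ and $|T|\ge\beta L$. This is binomial concentration.
\item $|N_\ell(S)|\le\delta n$. Indeed, a shortest path from $S$ uses no clause of $T_0$. Given $T_0$, the other clauses are independent of $S$, so \eqref{eq:small} applies.
\item At most $n^2e^{\beta L/10}$ vectors $z$ with $|z|\le\epsilon n$ have $A_cz$ supported on $T$. Indeed, given $A$, their expected number is $Z(p)$. Now use Lemma \ref{lem:weights}, Markov's inequality and $C_0p^2n\le\beta L/10$.
\end{enumerate}
Condition on such $A$ and $T_0$, on the seed, and on the entries of $b$ outside $T$. The remaining part $b_T$ is uniform on $\mathbb F_2^T$.

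Fix $s\in[n]$ and a vector $e$ of weight at most $j$. Call $b_T$ \emph{bad} if some $x$ satisfies $A_cx=b_c+e$ and $d_c(x,y_{0,s})\le2\delta n$. Take two bad choices $b_T,b'_T$ with witnesses $x,x'$. Their forecasts agree outside $N_\ell(S)$, so $z=x+x'$ has weight at most $5\delta n\le\epsilon n$. Moreover, $A_cz$ equals $b_T+b'_T$ on $T$ and vanishes elsewhere.

By the third statement there are at most $n^2e^{\beta L/10}$ bad choices. Their total probability is at most $n^2e^{\beta L/10}2^{-\beta L}\le n^2e^{-\beta L/2}$. A union bound over $s$ and $e$ completes the proof.
\end{proof}

\subsection{Approaching a solution}

\begin{lemma}\label{lem:approach}
The probability that the restriction of the output $\sigma$ to $V_c$ lies in $\mathcal S_j$ and is far at stage $0$ is at most $n^3He^{-\delta L}+o(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weights} and \eqref{eq:small}, w.h.p.\ $Z(0)\le n$ and $|N_\ell(W_i)|\le\delta n$ for all $i<I$.

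Call $x\in\mathcal S_j$ a \emph{candidate at stage $i$} if it is far at stage $i$, agrees with all core values assigned in the first $iL$ steps, and satisfies $d_c(x,y_{i,s})\le3\delta n$ for some $s$. Two candidates with the same $s$ and the same violated clauses differ by a kernel vector of weight at most $6\delta n=\epsilon n$. So there are at most $nHZ(0)$ candidates at each stage.

Suppose that $x=\sigma|_{V_c}$ lies in $\mathcal S_j$ and is far at stage $0$. It is not far at stage $I$, because fewer than $L\le\delta n$ variables are then unassigned. Choose $i$ such that $x$ is far at stage $i$ but not at stage $i+1$. If $|N_\ell(W_i)|\le\delta n$, then \eqref{eq:slow} shows that $x$ is a candidate at stage $i$.

Now fix $i<I$, and condition on the instance, the seed and $v_1,\dots,v_{iL}$. This determines the forecasts $y_{i,s}$ and the candidates at stage $i$. We claim that every candidate $x$ satisfies
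\begin{equation}\label{eq:survive}
\Pr\big[\sigma|_{V_c}=x\text{ and }|N_\ell(W_i)|\le\delta n\big]\le(1-\delta)^L.
\end{equation}

Consider a step $t$ of block $i$. Let $W$ be the set of variables selected earlier in this block, and suppose $|N_\ell(W)|\le\delta n$. Since $x$ is far, more than $\delta n$ core variables $v\notin N_\ell(W)$ have $y_{i,t}(v)\ne x(v)$. Each such $v$ is still unassigned, because $x$ agrees with the first $iL$ steps and $v\notin W$. Nothing in its neighborhood has changed during the block. So if $v_t=v$, the algorithm sets $\sigma(v)=y_{i,t}(v)\ne x(v)$.

The variable $v_t$ is uniform among the unassigned variables, so this happens with conditional probability at least $\delta$. Applying this to the $L$ steps of the block proves \eqref{eq:survive}. When $Z(0)\le n$, we sum over at most $n$ stages and $n^2H$ candidates per stage.
\end{proof}

\section{Proof of main theorems}

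\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $u=n/\lambda^\ell$ and $j=\lfloor cu/\ell\rfloor$. The hypothesis says that $\ln n\le cu$. If $c$ is small, then $L\ge\gamma u/2\ge2\ln n$ for large $n$. The bound $\sum_{a\le J}\binom ma\le(em/J)^J$, valid for $0<J\le m$, gives
\[
\ln(n^3H)\le3cu+\frac{cu}{\ell}\ln\frac{er\ell\lambda^\ell}{c}\le cu\left(3+\ln\frac{e^2r\lambda}{c}\right).
\]
For small enough $c$ this is at most $\frac14\min\{\beta,\delta\}L$. Lemmas \ref{lem:start} and \ref{lem:approach} then show that $\Pr[\sigma|_{V_c}\in\mathcal S_j]=o(1)$. So w.h.p.\ at least $j+1$ clauses are violated.
\end{proof}

We turn to Theorem \ref{thm:upper}, and assume $r_{core}(k)<r<r_{sat}(k)$ in the next three lemmas. Let $\cG$ be the set of variables whose component has more than $n^{0.99}$ variables. Since $\lambda>1$, w.h.p.\ $\cG$ is a single component with $\Omega(n)$ variables, and every other component has $O(\ln n)$ variables \cite{SS}. Put $t_0=\lceil n^{0.6}\rceil$.

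\begin{definition}
A time $t$ is a \textbf{post} if $v_t\in\cG$ and every $s\ne t$ with $v_s\in\cG$ satisfies the following condition. There is a time $s'$, equal to $t$ or strictly between $s$ and $t$, such that $\dist(v_s,v_{s'})\le\ell$.
\end{definition}

\begin{lemma}\label{lem:pin}
W.h.p.\ every assignment to $v_1,\dots,v_{2t_0}$ extends to a solution of $\bPhi$.
\end{lemma}

\begin{lemma}\label{lem:post}
Suppose that $\lambda^\ell\le n$ and $\lambda^\ell\ln n/n\to\infty$. Then w.h.p.
\begin{enumerate}
\item[(i)] for every $v\notin\cG$, the neighborhood $B_{\bPhi}(v,2\ell)$ is the whole component of $v$;
\item[(ii)] every clause on $\cG$ lies in $B_{\bPhi}(v_s,2\ell)$ for some $s\le t_0$;
\item[(iii)] there is a post in $[t_0,2t_0]$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:marginal}
There is $C$ such that, for $\ell\ge C\ln n$, w.h.p.\ the following holds for all $t<n$ and all values of $v_1,\dots,v_t$. If $\Phi_t$ is satisfiable, then every value that $v_{t+1}$ takes in a solution of $B_{\Phi_t}(v_{t+1},2\ell)$ is also taken in a solution of $\Phi_t$.
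\end{lemma}

These lemmas are proved in Appendices \ref{app:pin}, \ref{app:post} and \ref{app:marginal}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
(a) A rule may ignore part of its neighborhood, so we may assume $\lambda^\ell\le n$. In step $t$ the algorithm does the following.
\begin{enumerate}
\item Collect all clauses and assigned values that appear in the neighborhood of $v_t$ or in the notes stored there. Store this collection as the note of $v_t$.
\item Find the lexicographically first vector in $\{0,1\}^n$ that satisfies the collected clauses and agrees with the collected values. Give $v_t$ its value in this vector, or $0$ if there is no such vector.
\end{enumerate}
All collected information comes from the component of $v_t$. Assume the conclusions of Lemmas \ref{lem:pin} and \ref{lem:post}, and that $\cG$ is connected. By (i) and induction, each component outside $\cG$ receives its lexicographically first solution.

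Let $t\in[t_0,2t_0]$ be a post. Iterating the definition of a post shows that the note and value of every earlier variable of $\cG$ reach $v_t$. Likewise, the note of $v_t$ reaches every later variable of $\cG$. By (ii), the variable $v_t$ collects all clauses on $\cG$. By Lemma \ref{lem:pin}, it finds a vector $x^*$ that satisfies them and agrees with all earlier values on $\cG$.

Each later variable of $\cG$ collects the same clauses and values, together with further values that agree with $x^*$ by induction. It therefore also finds $x^*$. So the output equals $x^*$ on $\cG$.

(b) Let $\tau$ return the fraction of solutions of the neighborhood in which the root equals $1$, or $1/2$ if there is no solution. W.h.p.\ $\bPhi$ is satisfiable. By Lemma \ref{lem:marginal} and induction, the assigned values then extend to a solution after every step.
\end{proof}

The obstruction in Theorem \ref{thm:low} comes from small tree components. Regard the vertices of the infinite $k$-regular tree as clauses and its edges as variables. Put $j=\lceil\ell/2\rceil$. If $S$ is a single vertex or a pair of adjacent vertices, let $\Gamma_S$ consist of the clauses within tree distance $j$ of $S$ and all their variables. This gives two shapes, $\Gamma_1$ and $\Gamma_2$, according to $|S|$. We call their variables of degree one \emph{leaves}. Both shapes have at most $w$ nodes, where $w=O((k-1)^j)$.

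A \textbf{random run} on $\Gamma_i$ is defined as follows. Give the variables distinct random indices in $[n]$ and distinct random times in $[n]$. Give the clauses distinct random indices in $[m]$ and random right-hand sides. Then apply the rule to the variables at their times.

\begin{lemma}\label{lem:gadget}
Suppose $w\le\ln n$ and $n$ is large. For every rule and every value of the seed, there is $i\in\{1,2\}$ such that a random run on $\Gamma_i$ violates a clause with probability at least $3^{-w}/(4w)$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that the leaves have times at most $n/2$ and all other variables have later times. Then $\Pr[\mathcal E]\ge3^{-w}$.

For an oriented edge $e$ with tail $a$, let $T_e$ be the set of vertices on the far side of $e$ within distance $j$ of $a$. Let $\Lambda_e$ be the set of edges, other than $e$, with exactly one endpoint in $T_e$. Write $\partial S$ for the set of oriented edges leaving $S$. The leaves of $\Gamma_S$ are partitioned into the sets $\Lambda_e$ with $e\in\partial S$.

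Since $\ell\le2j$, a leaf in $\Lambda_e$ sees a clause outside $T_e$ only if that clause is within distance $j-1$ of $a$. Hence it sees no leaf outside $\Lambda_e$, and its neighborhood is the same in every $\Gamma_S$ with $e\in\partial S$. On the event $\mathcal E$, the values on $\Lambda_e$ are therefore obtained by running the rule on $\Lambda_e$ alone, with these neighborhoods.

We now place these runs on one probability space. Fix a vertex $a_0$, and let $D$ be the set of vertices within distance $j$ of it, so that $|D|\le w$. To the clauses within distance $2j$ of $a_0$ and their variables, give distinct random indices, random right-hand sides, and distinct random times at most $n/2$. For each oriented edge $e$ with tail in $D$, perform a separate run on $\Lambda_e$ as just described. Call its output $\sigma_e$, and put
\[
f(e)=\sum_{v\in\Lambda_e}\sigma_e(v)+\sum_{a\in T_e}b_a\in\mathbb F_2 .
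\]
For a connected set $S\subseteq D$, consider the identity
\begin{equation}\label{eq:flux}
\sum_{e\in\partial S}f(e)=\sum_{a\in S}b_a .
\end{equation}
For $|S|\le2$ this is the sum of all equations of $\Gamma_S$. The probability that it fails is thus at most the probability that a random run on $\Gamma_{|S|}$ violates a clause, conditioned on $\mathcal E$.

Suppose \eqref{eq:flux} holds for all single vertices and all adjacent pairs in $D$. Adding the identities for $\{a\}$, $\{a'\}$ and $\{a,a'\}$ shows that $f$ agrees on the two orientations of each edge inside $D$. Adding the identities for all single vertices then gives \eqref{eq:flux} for $S=D$.

For $e\in\partial D$, however, the tail of $e$ is at distance $j$ from $a_0$, so $f(e)$ does not depend on $b_{a_0}$. Hence \eqref{eq:flux} fails for $S=D$ with probability $1/2$. One of the at most $2w$ identities with $|S|\le2$ must then fail with probability at least $1/(4w)$.
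\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
(a) Taking $C$ large makes $w\le\eta\ln n$, for any prescribed constant $\eta>0$. Suppose $\Gamma_i$ has $s$ clauses, and hence $u=(k-1)s+1$ variables. It has at most $s\,k!^s$ automorphisms. Writing $(n)_u$ for the falling factorial, the expected number of components of shape $\Gamma_i$ is at least
\[
\frac{(n)_u(m)_s}{s\,k!^s\binom nk^s}\left(\frac{\binom{n-u}k}{\binom nk}\right)^{m-s}
=(1+o(1))\frac{nr^se^{-kru}}{s}\ge n^{0.9}
\]
for small $\eta$. Changing one clause changes this count by $O(k)$. By McDiarmid's inequality, w.h.p.\ there are at least $\lceil n^{0.1}\rceil$ components of each shape.

Condition on the seed and on the isomorphism type of the factor graph. Choose $\lceil n^{0.1}\rceil$ components of the shape given by Lemma \ref{lem:gadget}. Their indices and times are sampled without replacement, and they have $o(\sqrt n)$ nodes in total. Up to $o(1)$ in total variation, the runs on them are therefore independent random runs. For small $\eta$, each one fails with probability at least $n^{-0.05}$. So w.h.p.\ at least one fails.

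(b) Peel in parallel: in each round, delete all clauses that contain a variable of current degree one. For $r<r_{core}(k)$, w.h.p.\ all clauses are deleted within $h=\log_{k-1}\ln n+O(1)$ rounds \cite[Theorem 1]{JMT}.

Define the \emph{pivot} of a clause to be its lowest-indexed variable of degree one at the time of its deletion. Set all non-pivots to $0$, and solve each clause for its pivot in reverse order of rounds. This gives a solution, because every other variable of a clause is a non-pivot or the pivot of a clause deleted strictly later.

The value of a variable is found by following chains of at most $h$ clauses. The round and pivot of a clause are determined by the factor graph within distance $2h+O(1)$ of it. So radius $4h+O(1)$ suffices, even without notes.
\end{proof}

\begin{appendices}

\section{Proof of Lemmas \ref{lem:weights} and \ref{lem:balls}}\label{app:structure}

In the appendices, $c$ and $C$ are positive constants that may change from line to line.

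\begin{proof}[Proof of Lemma \ref{lem:weights}]
Let the core have $M$ clauses, $\Delta=kM$ edges, and $n_2$ variables of degree two. By Fact \ref{fact:core}, w.h.p.\ $\Delta=\Theta(n)$ and $2n_2/\Delta=\zeta/(e^\zeta-1)+o(1)$.

The logarithmic derivative of $u/(1-e^{-u})^{k-1}$ is $1/u-(k-1)/(e^u-1)$. It changes sign once, from negative to positive. Since $r>r_{core}(k)$, the point $\zeta$ lies strictly to the right of the minimum, so $(k-1)\zeta/(e^\zeta-1)<1$. We can therefore choose constants $a>\zeta/(e^\zeta-1)$ and $\kappa>k-1$, and then a small $\eta>0$, such that
\[
\rho:=\frac{a\kappa}{(1-\eta)^2}<1,\qquad \eta\le a,\qquad\text{and w.h.p.}\quad n_2+n\sqrt{\eta/a}\le\frac{a\Delta}2 .
\]

W.h.p.\ the core degrees $d_v$ satisfy $\sum_vd_v^2=O(n)$, because the degrees in $\bPhi$ do. Condition on a degree sequence with all these properties. The bipartite configuration model with these degrees is simple with probability bounded away from zero \cite{Janson}. By Markov's inequality, it suffices to prove $\E Z(p)=O(e^{C_0p^2n})$ in that model.

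By the Cauchy--Schwarz inequality, we can choose $\epsilon$ so that the support of any $z$ with $|z|\le\epsilon n$ has total degree $s\le\eta\Delta$. Let $1\le s\le\eta\Delta$ and $u=\sqrt{s/(a\Delta)}\le1$. The number of vectors of total degree $s$ is at most
\begin{equation}\label{eq:count}
u^{-s}\prod_{v\in V_c}(1+u^{d_v})\le u^{-s}\exp(n_2u^2+nu^3)\le\left(\frac{ea\Delta}s\right)^{s/2}.
\end{equation}

The $s$ half-edges of such a vector are matched to a uniformly random set of $s$ clause half-edges. Let $P_0(x)$ and $P_1(x)$ be the even and odd parts of $(1+x)^k$. Then
\[
\E p^{|A_cz|}=\binom\Delta s^{-1}[x^s]\,(P_0(x)+pP_1(x))^M .
\]
For $x>0$, comparing coefficients gives $P_0(x)\le\exp(\binom k2x^2)$ and $P_1(x)\le kxP_0(x)$. Since $\kappa>k-1$, there is $C_0$ such that
\[
(P_0(x)+pP_1(x))^M\le\exp\left(\tfrac{k-1}2\Delta x^2+p\Delta x\right)\le\exp\left(\tfrac\kappa2\Delta x^2+C_0p^2n\right).
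\]
Take $x^2=s/(\kappa\Delta)$, and use $\binom\Delta s\ge((1-\eta)\Delta)^s/s!$ and $s!\le e\sqrt s(s/e)^s$. We get
\begin{equation}\label{eq:prob}
\E p^{|A_cz|}\le e\sqrt s\left(\frac{\kappa s}{e(1-\eta)^2\Delta}\right)^{s/2}e^{C_0p^2n}.
\end{equation}
Multiplying \eqref{eq:count} by \eqref{eq:prob} and summing gives $\E Z(p)\le1+e^{C_0p^2n}\sum_{s\ge1}e\sqrt s\,\rho^{s/2}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:balls}]
The size of $N_j(S)$ can only increase when clauses are added, and $\Pr[\mathrm{Po}(m)\ge m]\ge1/2$. At the cost of a factor $2$, we may therefore take a Poisson number of clauses with mean $m$.

Let $X_i$ count the variables $u$ with $\dist(u,S)=i$. Given the exploration up to depth $i$, the number $X_{i+1}$ is dominated by $(k-1)\mathrm{Po}(krX_i)$. So for $0\le a\le1/k$, the conditional expectation of $e^{aX_{i+1}}$ is at most $\exp(\lambda a(1+ka)X_i)$.

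Put $a_0=2/(K\lambda^j)$ and $a_{i+1}=a_0+\lambda a_i(1+ka_i)$. Then
\[
a_i\le a_0(1+\lambda+\dots+\lambda^i)\prod_{s<i}(1+ka_s).
\]
For large $K$, induction on $i\le j$ shows that the product is at most $2$, because the bounds for $s<i$ give $\sum_{s<i}a_s=O(1/K)$. In particular, $a_i\le1/k$ for all $i\le j$. Integrating out $X_j,\dots,X_1$ in turn gives $\E e^{a_0|N_j(S)|}\le e^{a_j|S|}\le e^{|S|}$.
\end{proof}

\section{Proof of Lemma \ref{lem:pin}}\label{app:pin}

Condition on $S=\{v_1,\dots,v_{2t_0}\}$, and delete the columns of $S$ from $A$. It suffices to show that the $m$ rows remain linearly independent w.h.p.

We first exclude large dependencies. Fix $r'\in(r,r_{sat}(k))$, and extend $A$ to $m'=\lfloor r'n\rfloor$ random rows. A system with dependent rows and a uniform right-hand side is satisfiable with probability at most $1/2$. So the $m'$ rows are independent w.h.p.\ before the columns are deleted. After the deletion, their left kernel has expected dimension at most $|S|+o(n)=o(n)$.

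This expectation equals $\sum_{i\le m'}p_i$, where $p_i$ is the probability that row $i$ lies in the span of the earlier rows. The rows are i.i.d., so $p_i$ is non-decreasing, and hence $p_m=o(1)$. By symmetry, $mp_m$ is the expected number of rows that take part in a dependency among the first $m$ rows. Thus for any fixed $\eta>0$, w.h.p.\ no set of more than $\eta n$ rows sums to zero.

Now fix $s\le\eta n$ rows, and reveal their $ks$ variables one at a time. Each lies in $S$ with conditional probability at most $2|S|/n$, and repeats an earlier variable with conditional probability at most $2ks/n$. If the rows sum to zero outside $S$, then at least half of the entries outside $S$ are repeats. For small $\eta$, the expected number of such sets of $s$ rows is therefore at most
\[
\binom ms3^{ks}\max\left\{\frac{2|S|}n,\sqrt{\frac{2ks}n}\right\}^{ks}\le\left(C\max\left\{n^{-0.2},\sqrt{s/n}\right\}\right)^s,
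\]
where we used $k\ge3$. If $\eta$ is small enough, the sum over $1\le s\le\eta n$ is $o(1)$. \qed

\section{Proof of Lemma \ref{lem:post}}\label{app:post}

Here $\lambda>4.9$ and $n/\ln n\le\lambda^\ell\le n$. An event is \emph{negligible} if its probability is smaller than every fixed power of $1/n$. For example, it is negligible that some variable has degree above $\ln^2n$. Let $X_i=X_i(v)$ be the number of variables $u$ with $\dist(u,v)=i$.

\subsection{Slowly growing neighborhoods}

\begin{lemma}\label{lem:growth}
For a fixed variable $v$, $j\le\ell$ and $1\le M\le n^{0.99}$,
\begin{equation}\label{eq:thin}
\Pr[1\le X_i\le M\text{ for all }i\le j]\le CM^2\lambda^{-2j}.
\end{equation}
Moreover, it is negligible that some $i<\ell$ has $\max_{s\le i}X_s\le n^{0.99}$, $X_i\ge n^{0.1}$ and $X_{i+1}<X_i$.
\end{lemma}

\begin{proof}
Reveal the clauses meeting $N_{i-1}(v)$. Suppose that $\max_{s\le i}X_s\le n^{0.99}$ and that all degrees in $N_{i-1}(v)$ are at most $\ln^2n$. Write $x=X_i\ge1$ and $X'=X_{i+1}$. The following estimates are conditional on this history and uniform over it.

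The number $Y$ of new clauses that meet the $x$ outermost variables is binomial with mean $krx(1+O(n^{-0.009}))$. Reveal these clauses in turn. Each contributes $k-1$ new variables, except with conditional probability $O((x+Y)/n)$. Chernoff bounds give
\begin{equation}\label{eq:step}
\Pr\left[X'<\lambda x(1-x^{-1/3}-n^{-0.008})\right]\le C\exp(-cx^{1/3}).
\end{equation}
This proves the last assertion of the lemma. The same description shows that, for bounded $x$, the law of $X'$ converges to that of $(k-1)\mathrm{Po}(krx)$.

Let $q\in(0,1)$ solve $q=\exp(kr(q^{k-1}-1))$, and put $\lambda_*=\lambda q^{k-1}$. Then $\lambda_*<1$ and $\lambda_*e^{-\lambda_*}=\lambda e^{-\lambda}$. For $\lambda\ge4.9$ we have $3\ln\lambda+\lambda^{-2}<\lambda$. Since $ue^{-u}$ increases on $[0,1]$, this gives $\lambda_*<\lambda^{-2}$. Differentiating the generating function shows that, for bounded $x$,
\begin{equation}\label{eq:eigen}
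\E[X'q^{X'}]=\lambda_*xq^x+o(1).
\end{equation}

By \eqref{eq:step}, there is $\theta_n=1+O(n^{-0.008})$, with $\theta_n\ge1$, such that
\[
\E[(X')^{-\alpha};X'>0]\le\theta_n(1+Cx^{-1/3})(\lambda x)^{-\alpha}\qquad\text{for }\alpha\in\{2,9/4,3\}.
\]
Put $U(x)=x^{-2}+x^{-9/4}$ for $x\ge1$, and $U(0)=0$. Since $1/3>1/4$, there are constants $x_0$ and $c_1>0$ such that
\begin{equation}\label{eq:slack}
\E U(X')\le\theta_n\lambda^{-2}U(x)-c_1x^{-9/4}\qquad\text{for }x\ge x_0 .
\end{equation}

Choose $C_1$ with $C_1(\lambda^{-2}-\lambda_*)xq^x\ge3$ for $1\le x<x_0$, and put $F(x)=U(x)+C_1xq^x$. We claim that $\E F(X')\le\theta_n\lambda^{-2}F(x)$ for large $n$. There are three cases.
\begin{itemize}
\item For $x<x_0$, use \eqref{eq:eigen} and $U\le2$.
\item For $x$ above a large constant $x_1$, use \eqref{eq:slack} and $\E[X'q^{X'}]=O(x^{-3})$.
\item For $x_0\le x\le x_1$, use \eqref{eq:eigen} and \eqref{eq:slack}.
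\end{itemize}
Iterate the claim $j$ times, discarding a history once some $X_i$ leaves $[1,M]$ or a degree above $\ln^2n$ is found. We have $\theta_n^j=1+o(1)$, and $F\ge M^{-2}$ on $[1,M]$. Markov's inequality gives \eqref{eq:thin}, where the negligible term is absorbed because $M^2\lambda^{-2j}\ge n^{-2}$.
\end{proof}

\subsection{Parts (i) and (ii)}

Apply \eqref{eq:thin} with $M=\ln^2n$ and $j=\ell-1$, and take a union bound over $v$. Since the components outside $\cG$ have $O(\ln n)$ variables, w.h.p.\ every $v\notin\cG$ has $X_{\ell-1}(v)=0$. This proves (i).

If $v\in\cG$ and $|N_{\ell-1}(v)|\le M\le n^{0.99}$, then $1\le X_i\le M$ for all $i\le\ell-1$. So \eqref{eq:thin} gives
\begin{equation}\label{eq:tail}
\Pr[v\in\cG,\ |N_{\ell-1}(v)|\le M]\le C\left(\frac{M\ln n}{n}\right)^2\qquad\text{for }1\le M\le n^{0.99}.
\end{equation}
Hence w.h.p.\ $|N_{\ell-1}(v)|\ge n^{0.45}$ for all $v\in\cG$. The first $t_0$ variables miss a given set of this size with probability at most $\exp(-n^{0.05})$. So w.h.p.\ they meet $N_{\ell-1}(v)$ for every $v\in\cG$, which proves (ii).

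\subsection{Part (iii)}

Put $g=\lceil n^{0.02}\rceil$. Choose $\lceil n^{0.01}\rceil$ disjoint intervals $[t-g,t+g]$ inside $[t_0,2t_0]$, and let $J$ be their union. Then $|J|=O(n^{0.03})$. We show that w.h.p.\ the center of one of these intervals is a post.

\medskip\noindent\textbf{Step 1: times far from the center.}
Fix a center $t$, condition on $\bPhi$, and put $D_v=|N_\ell(v)|-1$. The probability that $v\in\cG$ is selected at a time $s$ with $|s-t|>g$, and that the condition for a post fails at $s$, is at most
\[
\frac2n\sum_{i>g}\left(1-\frac{D_v}n\right)^i\le\frac{2}{D_v}e^{-gD_v/n}.
\]
Sum over $v\in\cG$ and take expectations. The variables with $D_v>(n/g)\ln^2n$ contribute at most $2ne^{-\ln^2n}$. By \eqref{eq:tail}, those with $M/2\le D_v<M$ contribute $O(M\ln^2n/n)$. Summing over powers of two $M\le2(n/g)\ln^2n$ gives $O(\ln^4n/g)$. So w.h.p.\ the condition holds for all centers $t$ and all $s$ with $|s-t|>g$.

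\medskip\noindent\textbf{Step 2: weights.}
Put $h=\lfloor(\ell-1)/2\rfloor$. By Lemma \ref{lem:balls}, it is negligible that $|N_h(v)|>n^{0.6}$. The two assertions of Lemma \ref{lem:growth} then give
\[
\Pr[1\le X_h(v)\le M]\le CM^2\lambda^{-2h}\qquad\text{for }M\ge n^{0.1}.
\]
Define $w(v)=\min\{1,X_h(v)/\lambda^h\}$ if $X_h(v)\ge n^{0.1}$, and $w(v)=0$ otherwise. Then $\Pr[0<w(v)\le y]\le Cy^2$ for $0<y<1$, and
\begin{equation}\label{eq:w}
\E[w(v)^{-3/2};w(v)>0]\le C,\qquad\Pr[v\in\cG,\ w(v)=0]=O(n^{-0.7}).
\end{equation}
Write $w_s=w(v_s)$. W.h.p.\ every $s\in J$ has $w_s>0$ if and only if $v_s\in\cG$.

\medskip\noindent\textbf{Step 3: an auxiliary graph.}
We construct a graph $Q$ on $J$ with two properties. First, given the weights $(w_s)_{s\in J}$, its edges are independent, and $ss'$ is an edge with probability
\[
1-\exp(-pw_sw_{s'}),\qquad\text{where }p=c\lambda^\ell/n .
\]
Second, w.h.p.\ every edge $ss'$ of $Q$ has $\dist(v_s,v_{s'})\le\ell$.

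Condition on the ordering, and let $S=\{v_s:s\in J\}$. Reveal the clauses meeting $N_{h-1}(S)$, which determine the weights. Let $\Sigma_s$ be the set of variables $u$ with $\dist(u,v_s)=h$ and $\dist(u,S\setminus\{v_s\})>h$. These sets are disjoint and avoid $N_{h-1}(S)$. For $s\ne s'$, symmetry and Lemma \ref{lem:balls} give
\[
\E|N_h(v_s)\cap N_h(v_{s'})|\le\frac{\E|N_h(v)|^2}{n-1}=O(1).
\]
So w.h.p.\ all these intersections together have at most $n^{0.07}$ elements, and then $|\Sigma_s|\ge w_s\lambda^h/2$ for all $s\in J$. Also, w.h.p.\ $|N_h(S)|=o(n)$ and at least $3m/4$ clauses are unrevealed.

The unrevealed clauses are independent uniform $k$-sets avoiding $N_{h-1}(S)$. Take $\mathrm{Po}(m/2)$ of them, adding fictitious ones in the negligible event that there are too few. For each pair $ss'$, count the chosen clauses with one variable in $\Sigma_s$, one in $\Sigma_{s'}$, and the others outside $N_h(S)$. These counts are independent Poisson variables with means $\Omega(|\Sigma_s||\Sigma_{s'}|/n)$, which is at least $pw_sw_{s'}$ if $c$ is small.

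A genuine clause of this kind gives $\dist(v_s,v_{s'})\le2h+1\le\ell$. Thin each count to mean $pw_sw_{s'}$, and join $s$ and $s'$ if it remains positive. If the revealed clauses violate one of the above bounds, sample $Q$ separately with the required law. This gives both properties.

\medskip\noindent\textbf{Step 4: times near the center.}
Call a center $t$ \emph{good} if $w_t>0$, and every other $s$ in its interval with $w_s>0$ has a $Q$-neighbor equal to $t$ or strictly between $s$ and $t$. By Steps 1--3, it remains to show that w.h.p.\ some center is good. This event depends only on the weights and on $Q$.

Let $\nu$ be the empirical distribution of $w(v)$ over all variables. Since $|J|^2=o(n)$, the joint law of the weights and $Q$ is within $o(1)$ of the following experiment: sample $\nu$, then independent weights with law $\nu$, and then $Q$ as in Step 3. Put $\omega=p\ln n$, which tends to infinity. By \eqref{eq:w}, Markov's inequality and $|\cG|=\Omega(n)$, w.h.p.
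\[
\nu(w>0)\ge c\qquad\text{and}\qquad\Theta:=\E_\nu[w^{-3/2}\mid w>0]\le\omega^{1/4}.
\]
Fix such a $\nu$. The events that different centers are good are now independent.

Fix a center $t$. Condition on the set of times with positive weight, and suppose that it contains $t$. Let $u_0=w_t,u_1,u_2,\dots$ be the positive weights in $[t,t+g]$ in order, and put $S_i=u_0+\dots+u_{i-1}$. The requirements for different $s$ involve disjoint sets of pairs. So, given the weights, $t$ is good with probability $e^{-Y-Y'}$, where
\[
Y=\sum_{i\ge1}\varphi(pu_iS_i),\qquad\varphi(x)=-\ln(1-e^{-x}),
\]
and $Y'$ is the corresponding sum for $[t-g,t]$.

For $\alpha\in\{1/2,3/2\}$ we have $\varphi(x)\le Cx^{-\alpha}$ and $\E u_i^{-\alpha}\le\Theta$. Convexity gives $\E S_i^{-\alpha}\le\Theta i^{-\alpha}$. Since $u_i$ and $S_i$ are independent,
\[
\E[Y+Y']\le C\Theta^2\sum_{i\ge1}\min\{(pi)^{-1/2},(pi)^{-3/2}\}\le\frac{C\Theta^2}p\le\frac{C\ln n}{\sqrt\omega}.
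\]
By Jensen's inequality, each center is good with probability at least $n^{-o(1)}$. There are at least $n^{0.01}$ centers, so w.h.p.\ one of them is good. \qed

\section{Proof of Lemma \ref{lem:marginal}}\label{app:marginal}

Condition on the ordering and fix $t$. Put $v=v_{t+1}$ and $\theta=t/n$. The factor graph of $\Phi_t$ does not depend on the assigned values, and all distances in this appendix refer to it. We again discard the negligible event that a degree exceeds $\ln^2n$.

Call a variable \emph{pinned} if it lies in a unit clause of $\Phi_t$. If $v$ is pinned, the conclusion is immediate. Otherwise, let $\mathcal C$ be the set of unpinned variables reachable from $v$ through unpinned variables. Let $\Psi$ consist of the clauses meeting $\mathcal C$ and the unit clauses on their pinned variables.

A solution of $\Psi$ and a solution of $\Phi_t$ agree on these pinned variables. Using the first on $\mathcal C$ and the second elsewhere therefore gives a solution of $\Phi_t$. So it suffices to show that $\Psi$ lies within distance $O(\ln n)$ of $v$ with probability $1-O(n^{-2})$, uniformly in $t$.

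Since $\lambda>4.9$, the inequality $\lambda(1-\theta)\le2$ forces $\theta\ge1/2$. Hence there is $\eta\in(0,1)$ such that every $\theta$ falls into one of the following two cases.

\medskip\noindent\textbf{Case 1: $\lambda(1-\theta)e^{-kr\theta^{k-1}}\le1-\eta$.}
Explore from $v$ with a queue. To process a variable, first reveal its unit clauses. Only if there are none, reveal its other clauses and put their new variables in the queue. This exploration finds all of $\Psi$.

During the first $O(\ln n)$ steps, the processed variable is unpinned with conditional probability $e^{-kr\theta^{k-1}}+o(1)$. In that case it adds at most $\lambda(1-\theta)+o(1)$ variables on average. The number added in one step thus has conditional mean at most $1-\eta/2$. It is also dominated by $(k-1)\mathrm{Bin}(m,2k/n)$, which has bounded exponential moments. By the exponential Markov inequality, the queue empties within $C\ln n$ steps with probability $1-O(n^{-2})$.

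\medskip\noindent\textbf{Case 2: $\lambda(1-\theta)\ge1+\eta$.}
We show that the whole component of $v$ lies within distance $O(\ln n)$. Run a breadth-first search from $v$, one variable at a time, for at most $\lceil n^{0.6}\rceil$ steps. The number of new variables found in a step, truncated at a large constant, has conditional mean at least $1+\eta/2$.

By Azuma's inequality, the following holds with probability $1-O(n^{-3})$: for every $s\ge C\ln n$, if the search lasts $s$ steps, then its queue has at least $\eta s/4$ variables at that time. So once the explored ball has $C\ln n$ variables, it grows by a factor of at least $1+\eta/4$ per level. Within depth $O(\ln n)$, the search either exhausts the component or stops with $\Omega(n^{0.6})$ variables in its queue.

In the second case, fix a variable $u$ not yet found. Run the same search from $u$, stopping if it meets a variable found from $v$. The same estimates apply. If this search neither exhausts its component nor meets the first search, it also ends at depth $O(\ln n)$ with $\Omega(n^{0.6})$ variables in its queue. An unrevealed clause then joins the two queues, except with probability $\exp(-\Omega(n^{0.2}))$.

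Thus, with probability $1-O(n^{-3})$, the variable $u$ is either in another component or within distance $O(\ln n)$ of $v$. A union bound over $u$ completes this case, and a union bound over $t$ proves the lemma. \qed

\end{appendices}
\end{document}
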